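\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathsf{TV}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of rapid phase ordering for Ising dynamics\\ on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Ising Glauber dynamics on a random $d$-regular graph with $n$ vertices at inverse temperature $\beta=C/d$, where $C$ exceeds an absolute constant. Li and Sly \cite{LS26}, extending a result of Gheissari, Sly and Sohn \cite{GSS25}, proved for $d\ge7$ that from any configuration of magnetization at least $\epsilon(C,d)$ the dynamics approaches the plus phase in time $O(\log n)$, with $\epsilon(C,d)\to0$ as $C,d\to\infty$.

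We give a short proof of this theorem. One argument covers the whole range of $C$ and every $d\ge5$. We bound the expected number of disagreements with the all-plus chain by the expected size of a set-valued Markov chain that evolves without reference to the spins. The comparison follows from a Peierls estimate at a single time, and the auxiliary chain shrinks because the graph expands.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

At low temperature the Ising measure splits into a plus phase and a minus phase, and Glauber dynamics needs a very long time to pass from one to the other. The theory of phase ordering \cite{Bray94} predicts that a chain started with a bias toward one phase nevertheless equilibrates quickly within it. Bounds on the worst-case mixing time cannot detect this, and rigorous results have been obtained one geometry at a time. They include the complete graph \cite{LLP10}, regular trees \cite{CM06}, tori and random regular graphs from the all-plus configuration \cite{GS22}, and $\mathbb Z^2$ from strongly biased product measures \cite{GS26}.

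On random $d$-regular graphs, Gheissari, Sly and Sohn \cite{GSS25} proved equilibration in time $O(\log n)$ from every sufficiently biased configuration, for $d\ge7$ and $\beta\gtrsim(\log d)/d$. They control spacetime clusters of minus spins through a non-Markovian ``rigid'' dynamics. Two works then reached $\beta\gtrsim1/d$, which is the order of the critical value. Li and Sly \cite{LS26} treat the remaining range $1/d\lesssim\beta\lesssim(\log d)/d$ by a bootstrap analysis of disagreement clusters, using log-Sobolev inequalities and cavity recursions on trees. Paliy and Sohn \cite{PS26} treat $1/d\lesssim\beta\le1/(16\sqrt d)$ for large $d$, using stochastic localization to prove a modified log-Sobolev inequality for a conditioned measure. More recently, Galanis and \v{S}tefankovi\v{c} \cite{GaSt26} covered all $d\ge3$ and the entire low-temperature regime for the all-plus initialization, with a bound of $n^{3/2+o(1)}$ single-site updates.

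The purpose of this paper is to prove the main theorem of \cite{LS26}, including the range that it takes from \cite{GSS25}, by an elementary argument. We need no spacetime clusters, functional inequalities or analysis on trees, and no separate burn-in stage. Beyond basic facts on finite Markov chains, the only outside inputs are the configuration model and Friedman's eigenvalue theorem. Both serve only to verify that the graph expands.

\subsection{Main results}\label{subsec:main}

Let $G=(V,E)$ be a graph with $n$ vertices. Its Ising measure at inverse temperature $\beta>0$ is
\[
\pi(\sigma)\propto\exp\Big(\beta\sum_{\{u,v\}\in E}\sigma_u\sigma_v\Big),\qquad \sigma\in\{-1,+1\}^V .
\]
In the continuous-time Glauber dynamics $(X_t)_{t\ge0}$, each spin is resampled at rate one from its conditional law under $\pi$ given the other spins. Let $m(\sigma)=\frac1n\sum_v\sigma_v$ be the magnetization, and put
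\[
\Omega^+=\{\sigma:m(\sigma)\ge0\},\qquad \Omega^-=\{\sigma:m(\sigma)\le0\},\qquad \pi_\pm=\pi(\cdot\mid\Omega^\pm).
\]
We write $\cG_d(n)$ for the uniform law on simple $d$-regular graphs with $n$ vertices. For $G\sim\cG_d(n)$ the mixing time is $O(\log n)$ when $(d-1)\tanh\beta<1$ \cite{MS13}, and exponential in $n$ when $(d-1)\tanh\beta>1$ \cite{DM10}.

\begin{thm}\label{thm:main}
There is an absolute constant $C_0$ such that for every $d\ge5$ and $C>C_0$ there is $\epsilon=\epsilon(C,d)\in(0,1)$ with the following property. With probability $1-o(1)$ over $G\sim\cG_d(n)$, the dynamics at $\beta=C/d$ satisfies, for every $x_0$ with $m(x_0)\ge\epsilon$,
\[
\TV\big(\Pb_{x_0}(X_t\in\cdot),\pi_+\big)\le n^{-10}\qquad\text{for all}\quad 120\log n\le t\le e^{n/2}.
\]
The same holds with $\pi_-$ in place of $\pi_+$ when $m(x_0)\le-\epsilon$. For $d\ge600$ one can take $\epsilon=6\max\{2/C,\sqrt{6/d}\}$, so $\epsilon(C,d)\to0$ as $C,d\to\infty$.
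\end{thm}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{LS26}, with the constant $L(C,d)$ there equal to $120$, and adds the degrees $5$ and $6$. The other approaches give things that ours does not. In its range of $\beta$, \cite{PS26} allows the smaller bias $2\beta$ and yields a functional inequality, while \cite{GSS25} also covers the Potts model.
\end{remark}

\subsection{Heuristics and proof overview}\label{subsec:overview}

From now on a configuration is identified with its set $A\subseteq V$ of minus spins. Thus $\emptyset$ is the all-plus configuration and $\Omega^+=\{A:|A|\le n/2\}$. Write $A+v=A\cup\{v\}$ and $A-v=A\setminus\{v\}$. Let $\partial A$ be the set of edges with exactly one endpoint in $A$, and let $\deg_A(v)$ be the number of neighbors of $v$ in $A$. Then $\pi(A)=\pi(\emptyset)e^{-2\beta|\partial A|}$, and an update at $v$ produces a minus spin with probability
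\begin{equation}\label{eq:pv}
p_v(A)=\frac{\pi(A+v)}{\pi(A+v)+\pi(A-v)}=\frac1{1+e^{2C-4\beta\deg_A(v)}} .
\end{equation}

\begin{defn}[Grand coupling]
Give the vertices independent rate-one Poisson clocks, and mark each ring with an independent uniform variable in $[0,1]$. At a ring of $v$ with mark $u$, the current set $A$ becomes $A+v$ if $u\le p_v(A)$, and $A-v$ otherwise. Let $X^S_t$ be the resulting chain started from $S$. Let $X^{\pi_+}_t$ be the chain started from an independent sample of $\pi_+$.
\end{defn}

Since $p_v$ is increasing, $S\subseteq S'$ implies $X_t^S\subseteq X_t^{S'}$ for all $t$. Two chains that have met stay together. Our goal is therefore to show that the disagreement set $X^S_t\setminus X^\emptyset_t$ empties quickly.

Here is the idea. An update at $v$ is unlikely to produce a disagreement unless nearly half of the neighbors of $v$, or more, lie in $X_t^S$. By expansion, few vertices have that many neighbors in the disagreement set itself. The remaining danger comes from the minus spins of $X^\emptyset_t$. They are rare, but disagreements survive longest near them, so the two sets are correlated. Much of the work in \cite{GSS25,LS26} goes into controlling this correlation.

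We avoid the joint law of the two sets. Fix $t$ and $s\in[0,t]$. Run the all-plus chain until time $s$, turn the spins of a \emph{deterministic} set $S$ to minus, and continue until time $t$. Let $U_s(S)$ be the expected number of minus spins at the end. Then
\[
U_0(S)=\E|X_t^S|,\qquad U_t(S)\le\E|X^\emptyset_t|+|S| .
\]
By differentiating in $s$, we show that $U$ does not decrease on average, up to an exponentially small error, if we postpone the insertion and meanwhile let $S$ evolve as a suitable Markov chain $(Z_s)$. This bounds $\E|X_t^S\setminus X_t^\emptyset|$ by $\E|Z_t|$. Because $S$ is deterministic in this computation, it involves only the law of $X_s^\emptyset$ at one time. That law has a decreasing density with respect to $\pi$, so the Peierls argument applies to it as it does in equilibrium.

Several ingredients come from earlier work. The chain $Z$ grows by absorbing small clusters, much like the legacy region of \cite{GSS25}; the difference is that $Z$ is Markov on its own. Using expansion to count the vertices with many neighbors in a given set follows \cite{GSS25,LS26}. The monotonicity of the density is familiar from Fill's algorithm \cite{Fill98} and the censoring inequality of Peres and Winkler \cite{PW13}. Our clusters are a lattice-gas variant of those in the Edwards--Sokal coupling \cite{ES88}, and we sum their weights as is usual for polymer models on expanders \cite{JKP20}. Comparing two processes through their generators is a standard device for particle systems \cite{Lig85}. What we add is the interpolation $U_s(S)$ and the comparison it yields, Lemma~\ref{lem:comparison}.

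Section~\ref{sec:prelim} contains the Peierls estimate. In Section~\ref{sec:structure} we specify $C_0$, a constant $a=a(C,d)\in(0,\frac12)$, and a class $\cG$ of typical graphs that contains $G\sim\cG_d(n)$ with probability $1-o(1)$. The theorem then reduces to two lemmas, proved in Sections~\ref{sec:initial} and~\ref{sec:comparison} respectively.

\begin{lemma}\label{lem:plus}
Let $G\in\cG$. Then $\pi_+(|A|>an)\le e^{-n}$, and $\TV\big(\Pb(X_t^{\pi_+}\in\cdot),\pi_+\big)\le tne^{-n}$ for all $t\ge0$.
\end{lemma}

\begin{lemma}\label{lem:coupling}
Let $G\in\cG$ and $T=120\log n$. If $|S|\le an$, then $\Pb(X_T^S\ne X_T^\emptyset)\le2n^{-11}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\epsilon=1-2a$, which by \eqref{eq:parameters} has the stated value for $d\ge600$. Let $G\in\cG$ and let $S$ be the minus set of $x_0$, so that $|S|\le an$. Apply Lemma~\ref{lem:coupling} to $S$ and to $X_0^{\pi_+}$. By Lemma~\ref{lem:plus}, the chains $X^S$ and $X^{\pi_+}$ both agree with $X^\emptyset$ from time $T$ on, except with probability at most $4n^{-11}+e^{-n}$. Hence for $T\le t\le e^{n/2}$,
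\[
\TV\big(\Pb(X^S_t\in\cdot),\pi_+\big)\le4n^{-11}+e^{-n}+tne^{-n}\le n^{-10}.
\]
Reversing all spins gives the statement for $\pi_-$.
\end{proof}

\subsection{Notation}\label{subsec:notation}

Throughout, $G$ is $d$-regular, $d$ and $C=\beta d$ are fixed, and $n$ is sufficiently large in terms of them. We write $E(A)$ for the set of edges inside $A$, and $E(A,B)$ for the set of edges between disjoint sets $A$ and $B$. For $v\in V$ let
\[
\cK_v=\{K\subseteq V:\ v\in K,\ |K|\le n/2\}.
\]
A function $F$ on subsets of $V$ is increasing if $A\subseteq B$ implies $F(A)\le F(B)$. Put $\nabla_vF(A)=F(A+v)-F(A-v)$. The dynamics is reversible with respect to $\pi$ and has generator
\begin{equation}\label{eq:generator}
\cL F(A)=\sum_{v\in V}\big(p_v(A)-\one_{v\in A}\big)\nabla_vF(A).
\end{equation}

\section{Preliminary results}\label{sec:prelim}

The two lemmas of this section hold on every $d$-regular graph and at every temperature.

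\subsection{Cluster representation}

For nonempty $K\subseteq V$, keep each edge of $E(K)$ independently with probability $1-e^{-4\beta}$. Let $\kappa(K)$ be the probability that the kept edges connect all of $K$, so that $\kappa(K)=1$ when $|K|=1$. The weight of $K$ is
\begin{equation}\label{eq:weight}
w(K)=\kappa(K)\,e^{-2\beta|\partial K|}.
\end{equation}

\begin{lemma}\label{lem:cluster}
If $v\in A\subseteq V$, then $\displaystyle\pi(A)=\sum_{K:\,v\in K\subseteq A}w(K)\,\pi(A\setminus K)$.
\end{lemma}

\begin{proof}
Perform the same percolation on $E(A)$. The cluster of $v$ has vertex set $K$ with probability $\kappa(K)e^{-4\beta|E(K,A\setminus K)|}$. Since
\[
|\partial A|=|\partial K|+|\partial(A\setminus K)|-2|E(K,A\setminus K)|,
\]
this probability equals $w(K)\pi(A\setminus K)/\pi(A)$. Now sum over $K$.
\end{proof}

\subsection{A Peierls estimate for the all-plus chain}

The next lemma bounds the effect of adding $v$ at the configuration-dependent rate $p_v$ by the effect of adding each set $K\ni v$ at the constant rate $w(K)$.

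\begin{lemma}\label{lem:peierls}
Let $Y=X_s^\emptyset$ for some $s\ge0$. For every $v\in V$ and every increasing $F$ with values in $[0,n]$,
\[
\E\big[p_v(Y)\nabla_vF(Y)\big]\le\sum_{K\in\cK_v}w(K)\,\E\big[F(Y\cup K)-F(Y)\big]+n\,\Pb\big(|Y|>\tfrac n2-1\big).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $Y$ and let $f=\mu/\pi$. Reversibility gives $f(A)=\Pb(X_s^A=\emptyset)/\pi(\emptyset)$, so $f$ is decreasing by the monotonicity of the grand coupling.

The variable $p_v(Y)\nabla_vF(Y)$ lies in $[0,n]$ and depends only on $Y+v$. The event $|Y+v|>n/2$ therefore contributes at most the last term. Otherwise $Y+v=A$ for some $A\in\cK_v$. By \eqref{eq:pv} and Lemma~\ref{lem:cluster},
\begin{align*}
\Pb(Y+v=A)\,p_v(A)&\le f(A-v)\big(\pi(A)+\pi(A-v)\big)p_v(A)\\
&=f(A-v)\,\pi(A)\le\sum_{K:\,v\in K\subseteq A}w(K)\,\mu(A\setminus K),
\end{align*}
where we used $f(A)\le f(A-v)\le f(A\setminus K)$. For each $K$ in this sum, $0\le\nabla_vF(A)\le F(A)-F(A\setminus K)$. So the sets $A\in\cK_v$ together contribute at most
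\[
\sum_{K\in\cK_v}w(K)\sum_{A\supseteq K}\mu(A\setminus K)\big[F(A)-F(A\setminus K)\big].
\]
Substituting $B=A\setminus K$ shows that the inner sum is at most $\E[F(Y\cup K)-F(Y)]$.
\end{proof}

\section{Structural results for random regular graphs}\label{sec:structure}

We first fix the constants, without trying to optimize them. Let $\eta_d=2^{-5d-21}$, $\delta=\eta_{600}/1200$ and $C_0=25/\delta$. For $C>C_0$ set
\begin{equation}\label{eq:parameters}
\begin{array}{llll}
\gamma=\frac1{10}, & a=\delta, & b=2\delta & \quad\text{if }5\le d<600;\\[4pt]
\gamma=\max\{2/C,\sqrt{6/d}\}, & a=\frac12-3\gamma, & b=\frac12-2\gamma & \quad\text{if }d\ge600.
\end{array}
\end{equation}
Sections~\ref{sec:initial} and~\ref{sec:comparison} use these values only through the inequalities
\begin{equation}\label{eq:assumptions}
0<a<b<\tfrac12,\qquad \gamma\le\tfrac1{10},\qquad \gamma C\ge2,\qquad aC\ge25,\qquad C\ge250 .
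\end{equation}
Given $S\subseteq V$, call a vertex $v\in V$ \emph{heavy} if $\deg_S(v)>(\frac12-\gamma)d$, and \emph{light} otherwise. Let $H(S)$ be the set of heavy vertices.

\begin{defn}\label{def:typical}
A $d$-regular graph on $n$ vertices is typical, written $G\in\cG$, if
\begin{enumerate}
\item[(1)] $|\partial K|\ge d+\frac d{25}(|K|-1)$ whenever $1\le|K|\le n/2$;
\item[(2)] $|H(S)|\le\frac23|S|$ whenever $|S|\le bn$.
\end{enumerate}
\end{defn}

\begin{proposition}\label{prop:typical}
For $d\ge5$ and $C>C_0$, a graph $G\sim\cG_d(n)$ is typical with probability $1-o(1)$.
\end{proposition}

We use two standard facts. The first is Friedman's theorem \cite{Fri08,Bor20}: for fixed $d\ge3$ and $\theta>0$, with probability $1-o(1)$ the adjacency matrix $M$ of $G\sim\cG_d(n)$ has norm at most $2\sqrt{d-1}+\theta$ on the vectors orthogonal to the constants. In particular, with probability $1-o(1)$,
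\begin{equation}\label{eq:friedman}
\|Mg\|_2\le2\sqrt d\,\|g\|_2\qquad\text{whenever}\quad\textstyle\sum_vg(v)=0 .
\end{equation}
The second is the sparsity of small sets, for which we recall the usual first-moment proof.

\begin{lemma}\label{lem:sparse}
With probability $1-o(1)$, every $A\subseteq V$ with $|A|\le\eta_dn$ has $|E(A)|\le\frac65|A|$.
\end{lemma}

\begin{proof}
Pair $dn$ half-edges uniformly at random. The resulting multigraph is simple with probability bounded away from zero, and conditionally on this it has law $\cG_d(n)$ \cite{Bol80}. So it suffices to treat the pairing. Fix $A$ of size $k\le\eta_dn$, and reveal the partners of its half-edges one at a time. There are at most $dk$ steps, and each creates an edge inside $A$ with conditional probability at most $dk/(dn-2dk)\le2k/n$. The probability that some set violates the claim is thus at most
\[
\sum_{1\le k\le\eta_dn}\binom nk2^{dk}\Big(\frac{2k}n\Big)^{6k/5}\le\sum_{1\le k\le\eta_dn}\Big[2^{d+1}e\Big(\frac{2k}n\Big)^{1/5}\Big]^k .
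\]
The bracket is at most $e/8$ and tends to zero for each fixed $k$, so the sum is $o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:typical}]
Assume \eqref{eq:friedman} and the conclusion of Lemma~\ref{lem:sparse}. For $A\subseteq V$ let $g_A=\one_A-|A|/n$. This vector has sum zero, and $\|g_A\|_2^2=|A|(1-|A|/n)$.

For Item~(1), put $k=|K|$; we need $|\partial K|\ge d(k+24)/25$. This is clear for $k=1$. For $2\le k<96$, Lemma~\ref{lem:sparse} and $d\ge5$ give $|\partial K|\ge(d-\frac{12}5)k\ge\frac{13}{25}dk$, which suffices. For $96\le k\le n/2$,
\[
|\partial K|=\langle g_K,(dI-M)g_K\rangle\ge(d-2\sqrt d)\frac k2\ge\frac{dk}{20}\ge\frac{d(k+24)}{25}.
\]

For Item~(2), let $|S|\le bn$ and $H=H(S)$. Suppose first that $d\ge600$. Each $v\in H$ has $(Mg_S)(v)=\deg_S(v)-d|S|/n>\gamma d$. Hence $\gamma^2d^2|H|\le\|Mg_S\|_2^2\le4d|S|$, and the claim follows from $\gamma^2d\ge6$.

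Suppose now that $5\le d<600$. Each $v\in H$ has more than $2d/5\ge2$ neighbors in $S$, and $|H\cup S|\le(d+1)|S|\le\eta_dn$. The sum $\sum_{v\in H}\deg_S(v)$ counts only edges inside $H\cup S$, and counts an edge twice only if it lies inside $H\cap S$. By Lemma~\ref{lem:sparse},
\[
3|H|\le|E(H\cup S)|+|E(H\cap S)|\le\tfrac65\big(|H|+|S|\big),
\]
which rearranges to $|H|\le\frac23|S|$.
\end{proof}

\section{Initial analysis of the plus phase}\label{sec:initial}

We draw two consequences of Definition~\ref{def:typical}(1). The first is the familiar bottleneck estimate.

\begin{proof}[Proof of Lemma~\ref{lem:plus}]
If $an<|A|\le n/2$, then by \eqref{eq:assumptions},
\[
\pi_+(A)\le\frac{\pi(A)}{\pi(\emptyset)}=e^{-2\beta|\partial A|}\le e^{-2C|A|/25}\le e^{-2n}.
\]
Summing over at most $2^n$ sets proves the first claim.

Let $\nu_t$ be the law of $X_t^{\pi_+}$. The pointwise bound $\nu_t\le\pi/\pi(\Omega^+)$ holds at $t=0$, and so for all $t$, because $\pi$ is stationary. Thus $\nu_t\le\pi_+$ on $\Omega^+$, and consequently $\TV(\nu_t,\pi_+)=1-\nu_t(\Omega^+)$. The chain can leave $\Omega^+$ only from a set of size $\lfloor n/2\rfloor>an$, and does so at rate at most $n$. Hence $1-\nu_t(\Omega^+)$ starts at zero and has derivative at most $n\,\pi_+(|A|>an)\le ne^{-n}$.
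\end{proof}

Since $X_s^\emptyset\subseteq X_s^{\pi_+}$ and $an\le\frac n2-1$, Lemma~\ref{lem:plus} controls the error term of Lemma~\ref{lem:peierls}:
\begin{equation}\label{eq:error}
\Pb\big(|X_s^\emptyset|>\tfrac n2-1\big)\le(1+sn)e^{-n}\le2n^2e^{-n}\qquad\text{for }0\le s\le n .
\end{equation}
The second consequence is that the total weight of the sets containing $v$ is comparable to $w(\{v\})=e^{-2C}$.

\begin{lemma}\label{lem:weights}
Let $G\in\cG$. For every $v\in V$, $\displaystyle\sum_{K\in\cK_v}w(K)e^{|K|}\le3e^{-2C}$.
\end{lemma}

\begin{proof}
At most $(4d)^j$ subtrees of $G$ with $j$ edges contain $v$. Indeed, a depth-first tour from $v$ is determined by which of its $2j$ steps go forward and by the neighbor chosen at each of the $j$ forward steps. An edge is kept with probability at most $4\beta$, so a union bound over spanning trees gives
\[
\sum_{K\ni v,\ |K|=j+1}\kappa(K)\le(4d)^j(4\beta)^j=(16C)^j .
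\]
If $K\in\cK_v$ has $j+1$ vertices, then $e^{-2\beta|\partial K|}\le e^{-2C-2Cj/25}$ by Definition~\ref{def:typical}(1). The sum in the lemma is therefore at most $e^{1-2C}\sum_{j\ge0}(16eCe^{-2C/25})^j$. For $C\ge250$ the ratio of this series is below $10^{-4}$, and the claim follows.
\end{proof}

\section{Comparison analysis for the disagreement set}\label{sec:comparison}

It remains to prove Lemma~\ref{lem:coupling}. We fix $G\in\cG$ for the whole section.

\subsection{The auxiliary chain}

For $S\subseteq V$ and $v\in V$, put
\[
r_v(S)=e^{4\beta\deg_S(v)}-\one_{v\notin S}\ge0 .
\]
This vanishes unless $v$ lies in $S$ or has a neighbor in $S$.

\begin{defn}\label{def:Z}
Let $(Z_t)_{t\ge0}$ be the Markov chain on subsets of $V$ with the following moves from a state $S$:
\begin{enumerate}
\item[(1)] for each heavy $v$, move to $S+v$ at rate $1$;
\item[(2)] for each light $v$, move to $S-v$ at rate $9/10$;
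\item[(3)] for each light $v$ and each $K\in\cK_v$, move to $S\cup K$ at rate $r_v(S)w(K)$.
\end{enumerate}
Heavy and light refer to the current state $S$, and a move may leave $S$ unchanged. We write $\cQ$ for the generator, and $\Pb_S,\E_S$ for probability and expectation when $Z_0=S$.
\end{defn}

Moves of type (3) are rare. Put $k_0=(\frac12-\gamma)d$. By \eqref{eq:assumptions}, $k_0\ge2d/5$ and $e^{4\beta k_0}\le e^{2C-8}$. Every light $v$ thus has $r_v(S)\le e^{2C-8}$, and by Lemma~\ref{lem:weights},
\begin{equation}\label{eq:rate-one}
r_v(S)\sum_{K\in\cK_v}w(K)\le3e^{-8}\le\frac1{10}.
\end{equation}
Convexity gives $e^{4\beta k}-1\le(k/k_0)e^{2C-8}$ for $0\le k\le k_0$. As $\sum_v\deg_S(v)=d|S|$, the sum of $r_v(S)$ over light $v$ is at most $|S|+\frac52e^{2C-8}|S|\le4e^{2C-8}|S|$. Using Lemma~\ref{lem:weights} again,
\begin{equation}\label{eq:rate-all}
\sum_{v\notin H(S)}r_v(S)\sum_{K\in\cK_v}w(K)e^{|K|}\le12e^{-8}|S|\le\frac{|S|}{100}.
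\end{equation}
Both bounds hold for every $S\subseteq V$. We can now state the comparison, and the decay of $Z$.

\begin{lemma}\label{lem:comparison}
For all $S\subseteq V$ and $0\le t\le n$, we have $\E|X_t^S|-\E|X_t^\emptyset|\le\E_S|Z_t|+e^{-n/2}$.
\end{lemma}

\begin{lemma}\label{lem:drift}
If $|S|\le an$, then $\E_S|Z_t|\le ne^{-t/10}+ne^{-(b-a)n/10}$ for all $t\ge0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
Since $X_T^\emptyset\subseteq X_T^S$, Markov's inequality and the two lemmas give
\[
\Pb(X_T^S\ne X_T^\emptyset)\le\E|X_T^S|-\E|X_T^\emptyset|\le n^{-11}+ne^{-(b-a)n/10}+e^{-n/2}\le2n^{-11}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:comparison}}

Fix $t\le n$. For $0\le s\le t$ define
\[
h_s(A)=\E|X^A_{t-s}|,\qquad U_s(S)=\E\big[h_s(X_s^\emptyset\cup S)\big].
\]
Both are increasing set functions with values in $[0,n]$. We claim that for all $s$ and $S$,
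\begin{equation}\label{eq:key}
-\partial_sU_s(S)\le\cQ U_s(S)+\xi,\qquad\text{where }\xi=2e^{2C}n^4e^{-n}.
\end{equation}
Given this, $\frac{d}{ds}\E_S[U_s(Z_s)]=\E_S[(\partial_sU_s+\cQ U_s)(Z_s)]\ge-\xi$. Integrating over $[0,t]$ yields
\[
\E|X_t^S|=U_0(S)\le\E_S[U_t(Z_t)]+t\xi\le\E|X_t^\emptyset|+\E_S|Z_t|+e^{-n/2},
\]
which is the lemma.

To prove \eqref{eq:key}, fix $s$ and $S$, and abbreviate $Y=X_s^\emptyset$, $h=h_s$ and $U=U_s$. Let $h^S(A)=h(A\cup S)$. The backward equation $\partial_sh_s=-\cL h_s$ and the forward equation for the law of $Y$ give
\[
-\partial_sU_s(S)=\E\big[(\cL h)(Y\cup S)-(\cL h^S)(Y)\big].
\]
Now $\nabla_vh^S(Y)$ equals $\nabla_vh(Y\cup S)$ for $v\notin S$, and vanishes for $v\in S$. So by \eqref{eq:generator},
\[
-\partial_sU_s(S)=\sum_{v\in V}I_v,\qquad I_v=\E\big[c_v\nabla_vh(Y\cup S)\big],\qquad
c_v=\begin{cases}p_v(Y\cup S)-p_v(Y),&v\notin S;\\ p_v(Y\cup S)-1,&v\in S.\end{cases}
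\]
The variable $\nabla_vh(Y\cup S)$ is nonnegative and has mean $U(S+v)-U(S-v)$. We compare each $I_v$ with the moves of $Z$ at $v$.

\medskip
\noindent{\bf Case 1:} $v$ is heavy. Since $c_v\le\one_{v\notin S}$,
\begin{equation}\label{eq:heavy}
I_v\le U(S+v)-U(S).
\end{equation}

\noindent{\bf Case 2:} $v$ is light. By \eqref{eq:pv}, $p_v(Y\cup S)\le e^{4\beta\deg_S(v)}p_v(Y)$, and so $c_v\le r_v(S)p_v(Y)-\one_{v\in S}$. Put $\Delta=U(S)-U(S-v)\ge0$, which is zero if $v\notin S$. Then
\[
I_v\le r_v(S)\,\E\big[p_v(Y)\nabla_vh(Y\cup S)\big]-\Delta .
\]
Apply Lemma~\ref{lem:peierls} to $F(A)=h(A\cup(S-v))$. We have $\nabla_vF(Y)=\nabla_vh(Y\cup S)$, and for $K\ni v$,
\[
\E\big[F(Y\cup K)-F(Y)\big]=U(S\cup K)-U(S-v)=U(S\cup K)-U(S)+\Delta .
\]
By \eqref{eq:rate-one}, these copies of $\Delta$ contribute at most $\Delta/10$ to the bound on $I_v$. By \eqref{eq:error} and $r_v(S)\le e^{2C}$, the error term contributes at most $\xi/n$. Therefore
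\begin{equation}\label{eq:light}
I_v\le\frac9{10}\big[U(S-v)-U(S)\big]+r_v(S)\sum_{K\in\cK_v}w(K)\big[U(S\cup K)-U(S)\big]+\frac\xi n .
\end{equation}

By Definition~\ref{def:Z}, the right sides of \eqref{eq:heavy} and \eqref{eq:light} sum over $v$ to at most $\cQ U(S)+\xi$. This proves \eqref{eq:key}.\qed

\subsection{Proof of Lemma~\ref{lem:drift}}

Let $0<\lambda\le\frac1{10}$. Then $e^\lambda-1\le1.1\lambda$ and $\frac9{10}(1-e^{-\lambda})\ge0.85\lambda$, and $e^{\lambda k}-1\le\lambda e^k$ for $k\ge0$ by convexity in $\lambda$. Consider a state $A$ with $|A|\le bn$, and put $H=H(A)$. By \eqref{eq:rate-all} and Definition~\ref{def:typical}(2),
\begin{equation}\label{eq:drift}
\frac{(\cQ e^{\lambda|\cdot|})(A)}{\lambda e^{\lambda|A|}}\le1.1|H\setminus A|-0.85|A\setminus H|+0.01|A|\le1.1|H|-0.84|A|\le-\frac{|A|}{10}.
\end{equation}
Letting $\lambda\to0$ gives $(\cQ|\cdot|)(A)\le-|A|/10$ as well.

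Let $\tau$ be the first time at which $|Z_t|>bn$. By \eqref{eq:drift} with $\lambda=\frac1{10}$ and by its limiting form, the processes
\[
e^{|Z_{t\wedge\tau}|/10}\qquad\text{and}\qquad e^{(t\wedge\tau)/10}\,|Z_{t\wedge\tau}|
\]
are nonnegative supermartingales. For $|S|\le an$, the first gives $\Pb_S(\tau\le t)\le e^{-(b-a)n/10}$ and the second gives $\E_S[|Z_t|\one_{\tau>t}]\le ne^{-t/10}$. Since $|Z_t|\le n$, the lemma follows.\qed

\subsection*{Statement on AI usage}

The proof and the text of this paper were produced by an AI system.

\end{document}
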